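\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Bl}{\mathcal B}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\begin{frontmatter}
\title{Smooth and singular flat free boundaries in the nonlinear one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-phase Stefan problem for a uniformly elliptic operator $\F$ that need not be convex or concave. A flat free boundary is shown to inherit, jointly in space and time, the interior regularity of the elliptic equation $\F(D^2w)=\mathrm{const}$. For smooth data it is smooth in two space dimensions, and in any dimension it is smooth outside a closed set of positive codimension. It need not be smooth everywhere. In dimension $n\ge6$ we construct smooth operators with arbitrarily flat travelling waves whose free boundaries are no better than $C^{1,\beta}$, with $\beta$ as small as we please.
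\end{abstract}

\begin{keyword}
Stefan problem \sep nonconvex fully nonlinear equations \sep free boundary \sep partial regularity \sep singular solutions
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper is about the interface in the one-phase Stefan problem. Let $u\ge0$ be a continuous function of $X=(x,t)\in\R^n\times\R$, $n\ge2$. Write $\Omega=\{u>0\}$ for the liquid region and $\Gamma=\partial\Omega$ for the free boundary. In the \emph{classical Stefan problem} the temperature $u$ satisfies
\[
u_t=\Delta u\quad\text{in }\Omega,\qquad u_t=|\nabla u|^2\quad\text{on }\Gamma .
\]
By the work of Caffarelli \cite{C77} and Kinderlehrer--Nirenberg \cite{KN}, $\Gamma$ is smooth away from a singular set, whose size was estimated by Figalli--Ros-Oton--Serra \cite{FRS}. Athanasopoulos--Caffarelli--Salsa \cite{ACS1,ACS2} proved that nondegenerate Lipschitz or flat free boundaries are smooth, also for two phases. De Silva--Forcillo--Savin \cite{DFS} gave a perturbative proof for one phase, in the spirit of \cite{D}, and source terms were added in \cite{FFGJ}.

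We study the \emph{nonlinear Stefan problem}
\begin{equation}\label{P}
u_t=\F(D^2u)\quad\text{in }\Omega,\qquad u_t=\G(|\nabla u|)\quad\text{on }\Gamma .
\end{equation}
Let $\Pu^\pm$ be the Pucci operators with constants $\Lambda^{-1},\Lambda$, and let $g(p)=\G(p)/p$ be the normal velocity. We assume
\begin{equation}\label{H}
\begin{gathered}
\Pu^-(A-B)\le\F(A)-\F(B)\le\Pu^+(A-B),\qquad \F(0)=0,\\
\G\in C^2(0,\infty),\qquad g'>0 .
\end{gathered}
\end{equation}
Put $\Q_r(X_0)=B_r(x_0)\times(t_0-r,t_0]$. We call $u$ \emph{$\epsilon$-flat in $\Q_r(X_0)$, in the direction $\nu$ and with slope $a$}, if for each $t$ there are numbers $a(t)>0$ and $b(t)$ such that, in $\Q_r(X_0)$,
\begin{equation}\label{flat}
a(t)\big(\nu\cdot(x-x_0)-b(t)-\epsilon r\big)^+\le u\le a(t)\big(\nu\cdot(x-x_0)-b(t)+\epsilon r\big)^+ .
\end{equation}

The closest earlier result is the theorem of Yamin Wang \cite{W}. It assumes flatness, $\G\ge0$, a bound on $a'$ and an equation for $b'$. It states that $\Gamma$ is $C^{1,\alpha}$ for some $\alpha>0$, and that $\Gamma$ is smooth if $\F$ is smooth and \emph{convex or concave}. Ferrari--Giovagnoli--Jesus \cite{FGJ} derived such flatness hypotheses from flatness of $\Gamma$ and nondegeneracy. For stationary problems, De Silva--Ferrari--Salsa \cite{DFSa} proved $C^{1,\alpha}$ regularity without convexity, and higher regularity is studied in \cite{CV}.

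It is natural to ask whether flat free boundaries are smooth for \emph{every} smooth $\F$. For the Dirichlet problem, convexity is indeed not needed near the boundary \cite{SS,ABV}. We show that for \eqref{P} the answer is governed by the \emph{interior elliptic} theory.

Let $\alpha_\F$ be the supremum of the $\alpha\in(0,1)$ for which all viscosity solutions of $\F(D^2w)=0$ in $B_1$ satisfy an estimate $\|w\|_{C^{1,\alpha}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$. It is always positive \cite{CC}. We say that $\F$ \emph{has $C^{2,\alpha}$ estimates} if there are $\hat\alpha,C>0$ such that, for every symmetric matrix $A$,
\begin{equation}\label{E}
\F(A+D^2w)=\F(A)\text{ in }B_1\quad\Longrightarrow\quad\|w\|_{C^{2,\hat\alpha}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)} .
\end{equation}
This holds for convex and for concave operators \cite{CC}, for the minimum of a convex and a concave operator \cite{CaC}, and for every $\F$ when $n=2$ (Nirenberg's theorem, see \cite[Chapter 4]{FR}). A constant is \emph{universal} if it depends only on $n,\Lambda,\G$ and the number $M$ below.

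\begin{theorem}\label{T1}
Assume \eqref{H} and let $M>1$. There is a universal $\bar\epsilon>0$ with the following property. Let $u$ be a viscosity solution of \eqref{P} in $\Q_\lambda$, $\lambda\le1$, which is $\bar\epsilon$-flat in the direction $e_n$ with $M^{-1}\le a\le M$. Then in $\Q_{\lambda/2}$ the free boundary is a graph $x_n=S(x',t)$, and:
\begin{itemize}
\item[(i)] $S\in C^{1,\alpha}$ for every $\alpha<\alpha_\F$.
\item[(ii)] If $\F$ has $C^{2,\alpha}$ estimates, in particular if $n=2$, then $S\in C^{2,\eta}$ for some $\eta>0$. If moreover $\F$ and $\G$ are smooth, then $S$ is smooth.
\item[(iii)] For arbitrary smooth $\F$ and $\G$, the $n$-dimensional surface $\Gamma\cap\Q_{\lambda/2}$ is smooth outside a relatively closed set of Hausdorff dimension at most $n-\sigma_0$, where $\sigma_0>0$ is universal.
\end{itemize}
\end{theorem}

The H\"older spaces are local. They and the dimension refer to the \emph{Euclidean} metric, so the regularity in time is the same as in space. Nothing is assumed about $a'$ or $b'$. The singular set in (iii) can be nonempty, even for the classical Stefan condition.

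\begin{theorem}\label{T2}
Let $n\ge6$, $\G(p)=p^2$ and $\beta\in(0,1)\setminus\{\frac12\}$. There are a smooth uniformly elliptic $\F$ with $\F(0)=0$ and a viscosity solution $u$ of \eqref{P} near the origin such that
\[
(x_n+t-C\lambda^{1+\beta})^+\le u\le(x_n+t+C\lambda^{1+\beta})^+\quad\text{in }\Q_\lambda
\]
for all small $\lambda$, while at each time the free boundary is $C^{1,\beta}$ and is not $C^{1,\beta'}$ for any $\beta'>\beta$.
\end{theorem}

For small $\lambda$ this solution meets every hypothesis of \cite{W} except convexity or concavity, with $a\equiv1$ and $b=-t$. So that hypothesis cannot be dropped, and no exponent in (i) works for all ellipticity constants.

\begin{remark}\label{R}
Condition \eqref{H} allows $\G\equiv-1$. Let $w$ be any solution of $\F(D^2w)=-1$, normalized by $w(0)=0$ and $\nabla w(0)=e_n$. Then $u=(w(x)-t)^+$ solves \eqref{P} and is arbitrarily flat at small scales, and $\Gamma$ is the graph of $w$. Hence, for each $\F$, no result valid under \eqref{H} can give $\Gamma$ more regularity than these $w$ have.

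Any equation $\F_0(D^2w_0)=0$ takes this form with $\F=\F_0(\cdot+sI)-1$ and $w=w_0-s|x|^2/2$, where $\F_0(sI)=1$. So for $\G\equiv-1$ smoothness already fails when $n=5$, by \cite{NV}. For $n=3,4$, smoothness for all smooth $\F,\G$ would imply interior regularity for smooth uniformly elliptic equations, which is an open problem (see \cite{Chu}). We do not decide the case $\G(p)=p^2$, $3\le n\le5$, nor the endpoint $\alpha=\alpha_\F$.
\end{remark}

We now comment on the proofs. The first stage is $C^{1,\alpha_0}$ regularity for a small $\alpha_0$. This is the first assertion of \cite{W}. The argument there takes the limit of the rescaled operators to be linear, which is not the case for $\F=\Pu^+$, so we give an independent proof. It uses the counting of time slices from the Harnack inequality of \cite{DFS}. As in \cite{DFSa,CG}, the Harnack inequality is then applied to tangential differences.

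The second stage contains the main idea. Let $H(p)=\G(|p|)$ and $X_0\in\Gamma$. The derivative of $u$ in the space-time direction $(-\nabla H(\nabla u(X_0)),1)$ is constant on $\Gamma$ up to a \emph{quadratic} error, so Dirichlet estimates apply to it. A similar device is standard for oblique derivative problems \cite{MS,LZ}. What is special here is that this direction, followed backwards in time, maps a space-time neighborhood of $X_0$ in $\overline\Omega$ into a spatial ball inside the liquid. In that ball $u$ almost solves an elliptic equation, and its regularity is carried back to $\Gamma$. For (iii) we combine this with the ingredients of Armstrong--Silvestre--Smart \cite{ASS}. Theorem \ref{T2} starts from the singular solutions of Nadirashvili--Vl\u adu\c t \cite{NV} and follows their principle of building the operator from the solution. The new point is a correction that enforces the Stefan condition and preserves ellipticity.

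Section 2 collects definitions and known estimates. Sections 3 and 4 contain the Harnack inequality and the improvement of flatness. Section 5 develops the transport argument. Theorems \ref{T1} and \ref{T2} are proved in Sections 6 and 7.

\section{Preliminaries}

\begin{definition}\label{D}
A continuous $u\ge0$ is a \emph{viscosity solution} of \eqref{P} if $u_t=\F(D^2u)$ in $\Omega$ in the viscosity sense and the following holds. Let $X_0\in\Gamma$ and $\phi\in C^2$, with $\phi(X_0)=0$ and $\nabla\phi(X_0)\ne0$. If $u\le\phi^+$ (resp.\ $u\ge\phi$) near $X_0$ for $t\le t_0$, then $\phi_t\le\G(|\nabla\phi|)$ (resp.\ $\ge$) at $X_0$.
\end{definition}

This is the usual definition by strict comparison functions \cite{DFS,W}, since $\phi$ can be replaced by $(1\pm\eta)\phi\mp K\phi^2$. We use three simple facts without further mention.

First, $u$ cannot vanish in a backward neighborhood of a point of $\Gamma$ (test with $x_n+Kt$). So restricting $u$ to $\{t\le t_0\}$ does not change $\Gamma$ there. Second, for flat solutions and $\phi$ increasing in $x_n$, it suffices to check $u\ge\phi$ on $\overline\Omega$, because any other point lies below a point of $\Gamma$. Third, if $U\in C^1$, $\nabla U\neq0$ and $U_t=\G(|\nabla U|)$ on $\{U=0\}$, then $U^+$ satisfies the free boundary condition. Indeed, contact from above gives $\phi_t/|\nabla\phi|\le U_t/|\nabla U|=g(|\nabla U|)\le g(|\nabla\phi|)$, and contact from below is symmetric.

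Let $\Cy_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $|X|_p=|x|+|t|^{1/2}$. A superscript $+$ on a set means intersection with $\{x_n>0\}$. Let $\Sc(\eta)$ be the class of continuous $z$ with
\[
\Pu^-(D^2z)-\eta\le z_t\le\Pu^+(D^2z)+\eta
\]
in the viscosity sense. We fix a universal $N_0$ such that the barrier
\begin{equation}\label{bar}
\mathsf B(x,t)=|x'|^2+t^2+N_0(2x_n-x_n^2)
\end{equation}
satisfies $\mathsf B_t-\Pu^+(D^2\mathsf B)\ge1$ for $|t|\le1$. The following facts are standard, see \cite{LW,IS}.

\begin{theorem}\label{K}
\begin{itemize}
\item[(a)] The class $\Sc(\eta)$ is closed under locally uniform limits and has interior H\"older estimates. Nonnegative supersolutions satisfy the weak Harnack inequality. If $z_t\le\Pu^+(D^2z)$, then $\sup_{\Cy_{1/2}}z\le C\|z^+\|_{L^1(\Cy_1)}$.
\item[(b)] The difference of two solutions of $u_t=\F(D^2u)$ lies in $\Sc(0)$. Solutions are $C^1$ in $(x,t)$, their directional derivatives lie in $\Sc(0)$, and $r|\nabla u(0)|+r^2|u_t(0)|\le C\sup_{\Cy_r}|u|$.
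\item[(c)] (Hopf lemma) If $0\le z\in\Sc(\eta)$ in $\Cy_4^+$, then $z\ge(c\,z(e_n,-1)-C\eta)x_n$ in $\Cy_{1/2}^+$. The same holds in any other fixed half-cylinder, with an earlier interior reference point.
\item[(d)] There is $\bar\alpha(n,\Lambda)\in(0,1)$ such that, if $z\in\Sc(0)$ and $|z|\le1$ in $\Cy_1^+$ and $z=0$ on $\{x_n=0\}$, then $|z-\mu x_n|\le C|X|_p^{1+\bar\alpha}$ for some $|\mu|\le C$.
\end{itemize}
\end{theorem}

The next result is due to Savin \cite{S} in the stationary case and to Yu Wang \cite{YW} in general. The linear form of the bound then follows from Schauder estimates.

\begin{theorem}[Small perturbations]\label{Sav}
Let $\F$ be smooth and $N>0$. There are $\eta_0,C>0$ such that, if $|A|\le N$, $v_t=\F(A+D^2v)-\F(A)$ and $|v|\le\eta_0$ in $\Cy_1$, then $\|v\|_{C^{2+3/4,\,1+3/8}(\Cy_{1/2})}\le C\|v\|_{L^\infty(\Cy_1)}$.
\end{theorem}

Let $\exc_i(w;B)$ be the distance in $L^\infty(B)$ from $w$ to the polynomials of degree at most $i$. Suppose $\F(D^2w)=h$ is constant in a ball $B$ of radius $r$. Touching $w$ with paraboloids shows that its best quadratic approximation $P$ has $|\F(D^2P)-h|\le Cr^{-2}\exc_2(w;B)$. After adding a radial quadratic to $P$ we get
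\begin{equation}\label{adj}
\F(D^2P)=h,\qquad\|w-P\|_{L^\infty(B)}\le C\exc_2(w;B).
\end{equation}
With this remark, the $W^{2,\sigma}$ and $W^{3,\sigma}$ estimates \cite[Proposition 3.1, Lemma 5.2]{ASS} read as follows.

\begin{theorem}\label{W3}
There are $\sigma_1,C>0$, depending only on $n,\Lambda$, with the following property. Let $\F(D^2w)=h$ in a ball $B$ of radius $r$. Let $i=2$, or $i=1$ and $h=0$. For $T>1$, all $y\in\frac12B$ outside a set of measure $CT^{-\sigma_1}r^n$ satisfy
\[
\exc_i(w;B_{\tau r}(y))\le T\tau^{i+1}\exc_i(w;B)\qquad\text{for }0<\tau\le\tfrac12 .
\]
\end{theorem}

We also use the Schauder estimate for dynamic boundary conditions, see \cite{G}. The local form follows from the global one by a cutoff and interpolation.

\begin{theorem}\label{Sch}
Let $v\in C^{2+\eta,1+\eta/2}(\overline{\Cy_1^+})$ solve
\[
v_t=a_{ij}v_{ij}+b_iv_i+f\quad\text{in }\Cy_1^+,\qquad v_t=\gamma\cdot\nabla v+h\quad\text{on }\{x_n=0\}.
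\]
Assume that $(a_{ij})$ is uniformly elliptic, $\gamma_n\ge c>0$, $a_{ij},b_i,f\in C^{\eta,\eta/2}$ and $\gamma,h\in C^{1+\eta,(1+\eta)/2}$. Then the $C^{2+\eta,1+\eta/2}$ norm of $v$ in $\Cy_{1/2}^+$ is bounded in terms of these data and $\|v\|_{L^\infty}$.
\end{theorem}

Finally we need a truncated version of Theorem \ref{K}(d) for curved domains.

\begin{lemma}\label{LK}
Let $0<\delta<\bar\alpha$, $r\in[0,1]$, and let $\theta\in(0,1)$ or $\theta=1+\delta$. Let $D\subset\Cy_1$ be relatively open, with
\[
\Cy_1\cap\{x_n>N|X|_p^{1+\delta}\}\subset D\subset\{x_n>-N|X|_p^{1+\delta}\}.
\]
Let $z\in\Sc(N)$ in $D$ be continuous up to the relative boundary $\partial D$, with $|z|\le N$ in $D$ and $|z|\le N(|X|_p+r)^\theta$ on $\partial D$. Then
\[
|z-\mu x_n|\le C(|X|_p+r)^\theta\quad\text{in }D
\]
for some $|\mu|\le C$, with $\mu=0$ if $\theta<1$. Here $C=C(n,\Lambda,\delta,\theta,N)$.
\end{lemma}

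\begin{proof}
We claim that there are $\tau,\eta,C_0>0$ with the following property. If $D$ lies between $\{x_n>\eta\}$ and $\{x_n>-\eta\}$, $z\in\Sc(\eta)$, $|z|\le1$, and $|z|\le\eta$ on $\partial D$, then $|z-\mu x_n|\le\tau^\theta$ in $D\cap\Cy_\tau$ for some $|\mu|\le C_0$. Indeed, translates of \eqref{bar} give $|z|\le C(x_n+2\eta)$ in $D\cap\Cy_{1/2}$. As $\eta\to0$, such functions therefore subconverge to one covered by Theorem \ref{K}(d). It suffices to take $C\tau^{1+\bar\alpha}\le\tau^\theta/2$.

Let $R_j=\tau^jR_0$ and $\mu_0=0$. As long as $R_j\ge r$, we obtain inductively
\[
|z-\mu_jx_n|\le KR_j^\theta\ \text{ in }D\cap\Cy_{R_j},\qquad|\mu_{j+1}-\mu_j|\le C_0KR_j^{\theta-1}.
\]
To see this, consider $(z-\mu_jx_n)(R_jx,R_j^2t)/(KR_j^\theta)$. It lies in $\Sc(N/K)$. Its boundary values are at most $CN(1+|\mu_j|R_j^{1+\delta-\theta})/K\le CN(K^{-1}+R_0^\delta)$. So the claim applies if we choose $R_0$ small and then $K$ large. Summing the increments of $\mu_j$ proves the lemma.
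\end{proof}

\section{Flat solutions}

The hyperbolic rescaling $u(X_0+\lambda X)/\lambda$ turns \eqref{P} in $\Q_\lambda(X_0)$ into
\begin{equation}\label{Pl}
\lambda u_t=\F(D^2u)\ \text{ in }\Omega\cap\Q_1,\qquad u_t=\G(|\nabla u|)\ \text{ on }\Gamma\cap\Q_1,
\end{equation}
with a new $\F$ that still satisfies \eqref{H}. Rotations also preserve \eqref{H}. In this section we assume that
\begin{equation}\label{st}
\begin{gathered}
u\text{ solves \eqref{Pl}},\quad 0\in\Gamma,\quad\text{and}\\
u\text{ is $\epsilon$-flat in $\Q_1$ in the direction $e_n$, with }(2M)^{-1}\le a\le2M .
\end{gathered}
\end{equation}

\subsection{Normalization of the flatness}

The equation itself controls the dependence of $a$ and $b$ on time.

\begin{lemma}\label{LN}
There is a universal $c_1\in(0,\frac14)$ with the following property. If \eqref{st} holds with $\lambda\le\epsilon$ and $\epsilon$ universally small, then there are $C^2$ functions $\tilde a\in[(2M)^{-1},2M]$ and $\tilde b$ on $[-c_1,0]$ with
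\[
|\tilde a-a|+|\tilde b-b|\le C\epsilon,\quad|\tilde a'|\le C\epsilon/\lambda,\quad\tilde b'=-g(\tilde a),\quad\tilde b(0)=0,\quad|\tilde b|\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
Put $l_t(x)=a(t)(x_n-b(t))$. Let $(x,t)\in\overline\Omega$ with $|x|\le\frac34$. Then $b(t_j)\le x_n+\epsilon+o(1)$ for some $t_j\to t$. By continuity $u(y,t)>0$ for $y_n>x_n+2\epsilon$, so $x_n\ge b(t)-3\epsilon$. Hence
\begin{equation}\label{n1}
|u-l_t|\le C\epsilon\ \text{ on }\overline\Omega\cap\{|x|\le\tfrac34\},\qquad|b(0)|\le3\epsilon .
\end{equation}
Let $J=[t_1,0]$ be an interval on which $|b|\le\frac14$.

\emph{Step 1.} Let $B=B_{1/8}(e_n/2)$ and $s\in J$. Let $m$ be the supremum of $|u-l_s|$ over $B\times([s,s+c\lambda]\cap J)$. For $y\in\frac12B$, compare $\pm(u-l_s)$ with
\[
C\epsilon+Cm\big(|x-y|^2+2n\Lambda(t-s)/\lambda\big).
\]
This gives $|u-l_s|\le C\epsilon+Ccm$ on $\frac12B$. Since $l_t-l_s$ is affine, \eqref{n1} yields $m\le C\epsilon+Ccm$. For small $c$ we get $m\le C\epsilon$. Thus $|a(t)-a(s)|\le C\epsilon$ for $s,t\in J$ with $|t-s|\le\lambda$. Define $\tilde a$ by smoothly interpolating the values of $a$ on $\lambda\mathbb Z\cap J$, and set $\tilde b(t)=\int_t^0g(\tilde a)$.

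\emph{Step 2.} Let $\varphi=|x'|^2+n\Lambda^2(4x_n-x_n^2)$, so that $\Pu^+(D^2\varphi)\le-2$. For $[s,s']\subset J$, maximize
\[
u/\tilde a-x_n+\tilde b-K\epsilon\varphi-L\epsilon t\qquad\text{over }\overline\Omega\cap(\overline B_{3/4}\times[s,s']).
\]
On this set $u/\tilde a-x_n=-b(t)+O(\epsilon)$. So for large $K$ the maximum is attained near $b(t)e_n$, inside $B_{1/2}$. There $u$ is touched from above by $\phi^+$, where $\phi=\tilde a\,(x_n-\tilde b+K\epsilon\varphi+L\epsilon t+\mathrm{const})$.

Suppose this happens at a time $t>s$. At a point of $\Omega$ we would have $-C\epsilon\le\lambda\phi_t\le\Pu^+(D^2\phi)\le-cK\epsilon$, which is false for large $K$. At a point of $\Gamma$ we would have $\G(\tilde a)+\tilde aL\epsilon=\phi_t\le\G(\tilde a)+CK\epsilon$, which is false for large $L$. So the maximum is attained at time $s$, and $(\tilde b-b)(s')\le(\tilde b-b)(s)+C\epsilon$. The reverse inequality is symmetric. Hence $|\tilde b-b|\le C\epsilon$ on $J$.

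\emph{Step 3.} If $J\subset[-c_1,0]$ with $c_1$ small, Step 2 gives $|b|\le\frac18$ on $J$. By uniform continuity of $u(\pm\frac3{16}e_n,\cdot)$ there is $h>0$ such that $|b(s)|\le\frac18$ and $|t-s|\le h$ imply $|b(t)|\le\frac14$. So $J$ can be enlarged in steps of length $h$ from $\{0\}$ to $[-c_1,0]$.
\end{proof}

\subsection{Limit profiles}

Let $u_k$ satisfy \eqref{st} with operators $\F_k$, and with $\epsilon_k\to0$ and $\lambda_k/\epsilon_k\to0$. Let $a_k,b_k$ be the functions $\tilde a,\tilde b$ of Lemma \ref{LN}. Let $\Omega_k$ and $\Gamma_k$ be the positivity set and the free boundary of $u_k(x+b_k(t)e_n,t)$ in $\Q_{c_1}$. Define $v_k$ on $\overline{\Omega_k}$ by
\[
u_k(x+b_k(t)e_n,t)=a_k(t)\big(x_n+\epsilon_kv_k(x,t)\big).
\]
Then $|v_k|\le C$, and $x_n=-\epsilon_kv_k$ on $\Gamma_k$. In $\Omega_k$,
\begin{equation}\label{vk}
\lambda_k\partial_tv_k=\frac{\F_k(\epsilon_ka_kD^2v_k)}{\epsilon_ka_k}-\frac{\lambda_ka_k'}{\epsilon_ka_k}(x_n+\epsilon_kv_k)-\frac{\lambda_k}{\epsilon_k}g(a_k)(1+\epsilon_k\partial_nv_k).
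\end{equation}
If $\phi$ has bounded gradient and touches $v_k$ from above at a point of $\Gamma_k$, then Definition \ref{D} gives
\begin{equation}\label{vb}
\phi_t\le\gamma_k(t)\,\partial_n\phi+O(\epsilon_k),\qquad\gamma_k:=a_kg'(a_k)\in[c,C].
\end{equation}
The reverse inequality holds for contact from below.

The $v_k$ may oscillate in $t$, so we take limits in the fast time $\tau$. Given $t_k\to t_0>-c_1$, a \emph{profile along $t_k$} is a subsequential, locally uniform limit
\[
V(x,\tau)=\lim v_k(x,t_k+\lambda_k\tau)\qquad\text{in }B_{c_1}^+\times(-\infty,0].
\]
Profiles exist. Indeed, the functions
\[
\hat v_k=\epsilon_k^{-1}\big(u_k(x+b_k(t_k)e_n,t_k+\lambda_k\tau)/a_k(t_k)-x_n\big)
\]
are locally bounded and solve translation invariant equations $\partial_\tau\hat v_k=\hat\F_k(D^2\hat v_k)$. They differ from $v_k(x,t_k+\lambda_k\tau)$ by $A_k(\tau)x_n+o(1)$, with $A_k$ uniformly Lipschitz. This, Theorem \ref{K} and \eqref{vk} also show that
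\begin{equation}\label{prof}
V\in\Sc(C),\qquad V(\cdot+h,\cdot)-V\in\Sc(0)\quad\text{for }h\perp e_n .
\end{equation}
Moreover, a one-sided bound for $v_k$ on $\Gamma_k$ near a point of $\{x_n=0\}$ extends, with an arbitrarily small error, to a neighborhood of that point in $\overline{\Omega_k}$. This follows by comparison with $K\mathsf B$ in the variables $(x,\tau)$.

The next lemma expresses the free boundary condition in terms of profiles.

\begin{lemma}\label{LS}
Let $X_k=(x_k,t_k)\in\Gamma_k$ tend to $(x_0,t_0)\in\Q_{c_1}$, and let $V$ be the profile along $t_k$. Let $v_k(X_k)\to m$ and $\gamma_k(t_k)\to\gamma$. Suppose that on $\Gamma_k\cap\Q_r(X_k)$
\[
v_k\le\varphi_k:=v_k(X_k)+p_k\cdot(x'-x_k')+L|x'-x_k'|^2+\sigma_k(t-t_k)+L\lambda_k^{-3/2}(t-t_k)^2,
\]
where $r,L$ are fixed, $p_k\to p$ and $\sigma_k\to\sigma\in(-\infty,+\infty]$. Then $\sigma<\infty$ and
\[
\liminf_{s\downarrow0}\frac{V(x_0+se_n,-s^2)-m}{s}\ge\frac\sigma\gamma .
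\]
The same statement holds for $-v_k$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and assume first that $\sigma<\infty$. In the variables $(x,\tau)$ we have $\varphi_k\to\varphi=m+p\cdot x'+L|x'|^2$ in $C^2_{\rm loc}$. For large $K$, comparison gives $v_k\le\varphi+K\mathsf B+o(1)$ near the origin. So $Z=\varphi+K\mathsf B-V$ is nonnegative there, and $Z\in\Sc(C')$ for some $C'$.

As $s\downarrow0$, the quantity $\kappa(s)=\inf_{\Cy_s^+}Z/x_n$ increases to some $\kappa\in[0,\infty]$. Theorem \ref{K}(c), applied to $Z-\kappa(4s)x_n$, gives
\[
\kappa(4s)\le\frac{Z(se_n,-s^2)}s\le\kappa(4s)+C\big(\kappa(s/2)-\kappa(4s)\big)+CC's .
\]
Hence $(V(se_n,-s^2)-m)/s$ tends to $\mu:=2KN_0-\kappa\in[-\infty,\infty)$.

Let $\mu<\mu''<\mu'$. For small $s$ we have $V\le\varphi+\mu''x_n+K(|x'|^2+\tau^2-N_0x_n^2)$ in $\Cy_{2s}^+$. Put
\[
d_k=x_n+\epsilon_k\varphi_k,\qquad\phi_k=\varphi_k+\mu'd_k+2K\big(|x'-x_k'|^2+\tau^2-N_0d_k^2\big).
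\]
If $KN_0s<\mu'-\mu''$ and $k$ is large, then $\phi_k>v_k$ on the parabolic boundary of $\Cy_s$, and $\phi_k$ is a strict supersolution of \eqref{vk}. On $\Gamma_k$ we have $d_k=\epsilon_k(\varphi_k-v_k)\ge0$, so there
\[
\phi_k-v_k\ge d_k(\epsilon_k^{-1}+\mu'-2KN_0d_k)\ge0 .
\]
Thus $\phi_k$ touches $v_k$ from above at $X_k$, and \eqref{vb} gives $\sigma\le\gamma\mu'$. Hence $\sigma\le\gamma\mu$.

The hypothesis is preserved if $\sigma_k$ is decreased. So $\sigma=\infty$ would give $\sigma'\le\gamma\mu$ for every finite $\sigma'$, which is impossible since $\mu<\infty$. The proof for $-v_k$ is symmetric.
\end{proof}

\subsection{Harnack inequality for $v_k$ and its differences}

For a sequence $w_k$ put $\omega(w_k;Y,r)=\limsup_k\osc_{\Q_r(Y)}w_k$, where the oscillation is taken over the domain of $w_k$. We shall also consider the condition
\begin{equation}\label{tr}
v_k-f(x',t)\to0\ \text{ locally uniformly on }\Gamma_k,\ \text{ for some continuous }f .
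\end{equation}
Under \eqref{tr}, the barrier $\mathsf B$ shows that profiles take the boundary values $f(x',t_0)$. They then form an equicontinuous family up to $\{x_n=0\}$, and the convergence to them is uniform up to $\Gamma_k$.

\begin{lemma}\label{LH}
There are universal $\ell_0,c,C>0$ such that the following holds for $Y\in\{x_n=0\}$ with $\Q_{2r}(Y)\subset\Q_{c_1}$.
\begin{itemize}
\item[(a)] $\omega(v_k;Y,\ell_0r)\le(1-c)\,\omega(v_k;Y,r)+Cr^2$.
\item[(b)] Assume \eqref{tr}, $h\perp e_n$ and $\Q_{2r}(Y+(h,0))\subset\Q_{c_1}$. Then $w_k=v_k(\cdot+h,\cdot)-v_k$ satisfies $\omega(w_k;Y,\ell_0r)\le(1-c)\,\omega(w_k;Y,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) put $w_k=v_k$. The small universal constants $\ell$ and $\kappa$ are chosen in Step 3.

\emph{Step 1. Normalization.} We may assume that $\omega=\omega(w_k;Y,r)$ is positive, and in case (a) that $\omega\ge Cr^2/\kappa$. Dilate so that $Y=0$ and $r=1$. This replaces $\lambda_k$ by $r\lambda_k$, rescales profiles parabolically, and does not affect Lemma \ref{LS}. Pass to a subsequence, multiply by $\pm1/\omega$ and add a constant. We can arrange that $w_k\ge-o(1)$ in $\Q_1$, that the profiles of $w_k$ lie in $\Sc(\kappa)$, and that
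\[
J_k=\{t\in[-3\ell,-2\ell]:w_k(e_n/2,t)\ge\tfrac12\}\quad\text{has measure at least }\ell/2 .
\]
It suffices to show that $w_k\ge\kappa/2$ in $\Q_{\ell_0}$ for large $k$. In case (b) we now have $w_k=v_k^1-v_k^2$. Up to additive constants, $v_k^1$ and $v_k^2$ are the same positive multiple of two translates of $v_k$. We denote their free boundaries and traces by $\Gamma_k^i$ and $f^i$.

Let $\chi_k$ be the convolution of $1_{J_k}$ with a standard mollifier supported in $[\lambda_k,2\lambda_k]$. On $[-4\ell,0]$ define
\[
T_k(-4\ell)=-1,\qquad T_k'=\frac{3\chi_k}{|J_k|}-\frac1{4\ell},\qquad\varphi_k=\kappa\big(T_k(t)-16|x'|^2\big).
\]
Then $T_k\le2$, $|T_k'|\le6/\ell$, $|T_k''|\le C/\lambda_k$, and $T_k\ge1$ on $[-\ell,0]$. We may assume $\varphi_k\to\varphi$ uniformly. We claim that the boundary values of $w_k$, meaning $w_k|_{\Gamma_k}$ in case (a) and $f^1-f^2$ in case (b), are at least $\varphi_k-o(1)$ for $|x'|\le\frac12$ and $-4\ell\le t\le0$.

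\emph{Step 2. A contact point.} Suppose that, along a subsequence, the claim fails by an amount $m_0\in(0,\frac14)$. We find $m\ge m_0$, a point $x_0=(x_0',0)$, times $t_k\to t_0$ and $W\in\Sc(\kappa)$ with the following properties. The function $W$ differs by at most $m_0$ from the profile of $w_k$ along $t_k$, and
\begin{gather}
\varphi(x_0',t_0)\ge0,\qquad W\ge\varphi(\cdot,t_0)-m\ \text{ on }\{x_n=0,\ |x'|\le\tfrac12\},\label{h1}\\
\limsup_{s\downarrow0}\frac{W(x_0+se_n,-s^2)-\varphi(x_0',t_0)+m}{s}\le\kappa\lim\frac{T_k'(t_k)}{\gamma_k(t_k)} .\label{h2}
\end{gather}
Boundary values of $W$ are understood as lower limits. Note that $\varphi(x_0',t_0)\ge0$ forces $|x_0'|^2\le\frac18$ and $t_0>-4\ell$.

In case (a), minimize $w_k-\varphi_k$ over the indicated part of $\Gamma_k$. Let $-m$ be the limit of the minima, let $(x_k,t_k)\to(x_0,t_0)$ be the minimum points, and let $W$ be the profile along $t_k$. Then \eqref{h1} holds, and \eqref{h2} is Lemma \ref{LS}.

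In case (b), fix a small $\theta>0$ and minimize
\[
v_k^1(x,t)-v_k^2(y,s)-\varphi_k(x',t)+\theta^{-1}|x'-y'|^2+\lambda_k^{-3/2}(t-s)^2
\]
over $(x,t)\in\Gamma_k^1$ and $(y,s)\in\Gamma_k^2$ with $|x'|\le\frac12$, $|y'|\le\frac34$ and $t,s\in[-4\ell,0]$. The minimum points $(x_k,t_k)$, $(y_k,s_k)$ subconverge to $(x_0,t_0)$, $(y_0,t_0)$. These minimize
\[
f^1(x',t)-f^2(y',t)-\varphi(x',t)+\theta^{-1}|x'-y'|^2,
\]
and the minimum is at most $-m_0$. Let $V^i$ be the profiles along $t_k$, and put
\[
W(x,\tau)=V^1(x,\tau)-V^2(x+y_0-x_0,\tau),\qquad m=\varphi(x_0',t_0)-W(x_0,0)\ge m_0 .
\]
By \eqref{prof}, $W\in\Sc(0)$. Since $|x_0-y_0|=O(\sqrt\theta)$, equicontinuity gives $|W-(V^1-V^2)|\le m_0$ for small $\theta$. Now \eqref{h1} follows.

Lemma \ref{LS} applies to $v_k^2$ from above with $\sigma_k^2=-2\lambda_k^{-3/2}(t_k-s_k)$, and to $v_k^1$ from below with $\sigma_k^1=\sigma_k^2+\kappa T_k'(t_k)$. It excludes $\sigma_k^2\to+\infty$ and $\sigma_k^1\to-\infty$. So both are bounded, and $|t_k-s_k|=o(\lambda_k)$. Therefore the profiles along $t_k$ and $s_k$ coincide, and so do the limits of $\gamma_k$. Subtracting the two conclusions of Lemma \ref{LS} gives \eqref{h2}.

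\emph{Step 3. Contradiction.} In $\{|x'|<\frac12,\ 0<x_n<\frac34\}\times(-3,0]$ consider
\[
\Psi=\varphi(x',t_0)-m+\kappa\big(\tau-N_1(2x_n-x_n^2)\big).
\]
For a large universal $N_1$ we have $\Psi_\tau-\Pu^-(D^2\Psi)\le-2\kappa$. On the part of the parabolic boundary where $x_n>0$ we have $\Psi\le-m\le W$. With \eqref{h1}, this gives $W\ge\Psi$. So the left side of \eqref{h2} is at least $-2N_1\kappa$.

If $\chi_k(t_k)=0$ along a subsequence, then $T_k'(t_k)=-1/(4\ell)$. This contradicts \eqref{h2} once $\ell$ is universally small. Otherwise $W(e_n/2,\tau_0)\ge\frac14$ for some $\tau_0\in[-2,-1]$. Apply Theorem \ref{K}(c) to $W-\Psi\in\Sc(C\kappa)$. The left side of \eqref{h2} is then at least $c-C\kappa$, while the right side is at most $C\kappa/\ell$. This is a contradiction for small $\kappa$, and the claim is proved.

By the claim, the boundary values are at least $\kappa(1-16|x'|^2)-o(1)$ for $t\in[-\ell,0]$. The comparison above then shows that every profile of $w_k$ with $t_0>-\ell$ is at least $\kappa(1-16|x'|^2+\tau-2N_1x_n)$. Hence $w_k\ge\kappa/2$ in a universal cylinder $\Q_{\ell_0}$ for large $k$.
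\end{proof}

\section{Improvement of flatness}

\begin{lemma}\label{LI}
There are universal $\rho_0\in(0,\frac14)$ and $\epsilon_0,C>0$ with the following property. If \eqref{st} holds with $\epsilon\le\epsilon_0$ and $\lambda\le\epsilon_0\epsilon$, then $u$ is $\epsilon/2$-flat in $\Q_{\rho_0}$, in a direction $\nu$ and with a slope $\hat a$ such that $|\nu-e_n|+|\hat a-a|\le C\epsilon$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion for a subsequence of any sequence as in Section 3.2, with $\rho_0$ and $C$ independent of the sequence.

Iterating Lemma \ref{LH}(a) gives $\omega(v_k;Y,r)\le Cr^\alpha$ locally uniformly in $Y$, with $\alpha<\bar\alpha$ universal. By the Arzel\`a--Ascoli argument, \eqref{tr} holds along a subsequence. By interior estimates, the profiles are locally bounded in $C^\alpha_x$ up to $\{x_n=0\}$.

For small $h\perp e_n$ let $\mathsf N(h,r)=\limsup_k\sup_{\Q_r}|v_k(\cdot+h,\cdot)-v_k|$. Let $r'<r\le c_1/2$. Lemma \ref{LH}(b), \eqref{prof} and interior estimates show that every profile with $t_0\ge-r'$ satisfies
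\[
\|V(\cdot+h,0)-V(\cdot,0)\|_{C^\alpha(B_{r'}^+)}\le C(r,r')\,\mathsf N(h,r).
\]
We use \cite[Lemma 5.6]{CC}: if the increments of step $h$ of a bounded function of one variable have $C^\alpha$ norm $O(|h|^\beta)$, then the function is $C^{\alpha+\beta}$ when $\alpha+\beta<1$ and Lipschitz when $\alpha+\beta>1$. Thus a bound $\mathsf N\le C|h|^\beta$ improves by $\alpha$ in a smaller cylinder. After finitely many steps, $\mathsf N(h,c_1/4)\le C|h|$. One more use of Lemma \ref{LH}(b) shows that $\nabla'f$ is $C^\alpha$ in $(x',t)$ near the origin, with a universal bound.

Put $p=\nabla'f(0,0)$. Apply Lemma \ref{LK} to $V-f(0,t_0)-\nabla'f(0,t_0)\cdot x'$. For every profile with $t_0\ge-\rho_0$ we get $|\mu|\le C$ such that
\[
|V(x,0)-f(0,t_0)-p\cdot x'-\mu x_n|\le C\rho_0^{1+\alpha}\le\rho_0/8\quad\text{in }B_{2C_2\rho_0}^+ .
\]
Here $C_2\ge2+\sup|b_k'|$ is universal, and the last inequality fixes $\rho_0$. Every sequence of times has a profile. Hence, for large $k$ and each $t\in(-\rho_0,0]$, there are $|m|,|\mu|\le C$ with
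\[
|v_k(\cdot,t)-m-p\cdot x'-\mu x_n|\le\rho_0/4\quad\text{on }\overline{\Omega_k}\cap\{|x|\le C_2\rho_0\}.
\]
Let $\nu$ be the unit vector along $(\epsilon_kp,1)$. Then
\[
x_n+\epsilon_k(m+p\cdot x'+\mu x_n)=(1+\epsilon_k\mu)(\nu\cdot x+\epsilon_km)+O(\epsilon_k^2).
\]
So $u_k$ is $\epsilon_k/2$-flat in $\Q_{\rho_0}$, with slope $a_k(1+\epsilon_k\mu)$.
\end{proof}

We return to \eqref{P}. Define $\alpha_0\in(0,\frac14)$ by $\rho_0^{2\alpha_0}=\frac12$, and decrease $\epsilon_0$ if necessary.

\begin{lemma}\label{LP}
Let $X_0\in\Gamma$. Let $u$ be $\epsilon$-flat in $\Q_r(X_0)$ in the direction $\nu$, with $M^{-1}\le a\le M$, $\epsilon\le\epsilon_0$ and $r\le\epsilon_0\epsilon$. Then there is a vector $p=p(X_0)$ with $|p-a(t_0)\nu|\le C\epsilon$ such that, for $s\le r$ and $\delta_s=C\epsilon s(s/r)^{2\alpha_0}$,
\begin{equation}\label{exp}
\big(p\cdot(x-x_0)-\delta_s\big)^+\le u\le\big(p\cdot(x-x_0)+\delta_s\big)^+\quad\text{in }\Cy_s(X_0).
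\end{equation}
\end{lemma}

\begin{proof}
Iterate Lemma \ref{LI}. With $r_j=\rho_0^jr$ and $\epsilon_j=2^{-j}\epsilon$, the solution is $\epsilon_j$-flat in $\Q_{r_j}(X_0)$ with data $\nu_j,a_j,b_j$. The slopes stay in $[(2M)^{-1},2M]$, and $a_j(t_0)\nu_j$ converges to some $p$ with error $C\epsilon_j$. By Lemma \ref{LN},
\begin{equation}\label{bj}
|b_j(t)|\le C(t_0-t)+C\epsilon_jr_j\quad\text{for }t_0-t\le c_1r_j,
\end{equation}
and $|a_j(t)-a_j(t_0)|\le C\epsilon_j$ for $t_0-t\le r_j^2$. Since $r_j\le\epsilon_j$, this gives \eqref{exp}.
\end{proof}

Note that \eqref{exp} determines $p(X_0)$. From now on $u$ is as in Theorem \ref{T1} with $\bar\epsilon=\epsilon_0^3$, and constants $C$ may depend on $u$. Recall that $H(p)=\G(|p|)$.

\begin{lemma}\label{LC}
In $\Q_{3\lambda/4}$ the free boundary is a graph $x_n=S(x',t)$ with $S\in C^{1,\alpha_0}$. The full gradient $Du=(\nabla u,u_t)$ extends continuously to $\overline\Omega$, and equals $(p,H(p))$ on $\Gamma$. Locally uniformly,
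\begin{equation}\label{Du}
|Du(X)-Du(X_0)|\le C|X-X_0|^{\alpha_0}\qquad\text{for }X_0\in\Gamma,\ X\in\overline\Omega .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The graph.} Lemma \ref{LP} applies at every point of $\Gamma\cap\Q_{3\lambda/4}$, with $r=\epsilon_0^2\lambda$ and $\epsilon=\epsilon_0$. Let $(x,t),(y,s)\in\Gamma$ be at distance at most $cr$. Use \eqref{bj} at the later point, with $r_j$ comparable to that distance. Since $|\nu_j-e_n|\le C\epsilon_0$, we get $|x_n-y_n|\le|x'-y'|+C|t-s|$. With \eqref{flat}, this shows that $\Gamma$ is the graph of a locally Lipschitz function $S$ and that $\Omega$ lies above it.

Comparing \eqref{exp} at two points $X,Y\in\Gamma$, at the scale $|X-Y|^{1/2}$, gives $|p(X)-p(Y)|\le C|X-Y|^{\alpha_0}$. For $X\in\Omega$ let $\bar X\in\Gamma$ be the point below it, and let $d=|X-\bar X|$. By \eqref{exp} and Theorem \ref{K}(b),
\begin{equation}\label{int}
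|\nabla u(X)-p(\bar X)|\le Cd^{2\alpha_0},\qquad|u_t(X)|\le Cd^{2\alpha_0-1}.
\end{equation}
So $\nabla u$ is continuous on $\overline\Omega$, and $\nabla'S=-p'/p_n$.

If a smooth $\psi$ touches $S$ from below, then $\mu(x_n-\psi)^+$ touches $u$ from above for each $\mu>p_n$. Definition \ref{D} gives $\psi_t\ge-H(p)/p_n$. The argument from the other side is the same. So $S_t=-H(p)/p_n$ in the viscosity sense, hence almost everywhere, and $S\in C^{1,\alpha_0}$.

\emph{Step 2. The time derivative.} The quotient $q_h=(u(x,t)-u(x,t-h))/h$ lies in $\Sc(0)$ in
\[
D_h=\{x_n>\max(S(x',t),S(x',t-h))\}.
\]
Integrating $\partial_nu$ from the graph shows that $q_h=-p_nS_t+o(1)=H(p)+o(1)$ on $\partial D_h$ as $h\downarrow0$.

Fix $X_0\in\Gamma$ and $\eta>0$. Extend $Z_h=(|q_h-H(p(X_0))|-\eta)^+$ by zero outside $D_h$. For small $h$, it is a continuous subsolution of $Z_t\le\Pu^+(D^2Z)$ in a fixed neighborhood of $X_0$. By \eqref{int}, $u_t$ is integrable, so $Z_h$ is bounded in $L^1$. By Theorem \ref{K}(a) it is locally bounded, uniformly in $h$. Since $Z_h$ vanishes below the graph, the weak Harnack inequality gives $Z_h\le Cd^\alpha$ near $X_0$, with $C$ and $\alpha>0$ independent of $h$. Let $h\to0$, then $X\to X_0$, then $\eta\to0$. We find that $u_t(X)\to H(p(X_0))$.

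Finally, apply Lemma \ref{LK} at $\bar X$ to $u_t-H(p(\bar X))$, with $\theta=\alpha_0$. Together with \eqref{int} this gives \eqref{Du}.
\end{proof}

\section{Transport to the interior}

Let $\Gamma'=\Gamma\cap\Q_{\lambda/2}$ and fix a small $r_0>0$. Let $\Bl_r(X_0)$ be the Euclidean ball in $\R^{n+1}$ intersected with $\{t\le0\}$. For $X_0\in\Gamma'$ and $p_0=p(X_0)$ define
\[
\mathbf e(X_0)=(-\nabla H(p_0),1),\qquad z_{X_0}=u_t-H(p_0)-\nabla H(p_0)\cdot(\nabla u-p_0).
\]
Up to a constant, $z_{X_0}$ is the derivative of $u$ along $\mathbf e(X_0)$. So it lies in $\Sc(0)$ in $\Omega$. Also
\begin{equation}\label{trans}
Du(X_0)\cdot\mathbf e(X_0)=-|p_0|^2g'(|p_0|)\le-c<0 .
\end{equation}
Thus $\mathbf e(X_0)$ is transversal to $\Gamma$. Near $X_0$, a segment that starts in $\Omega$ with direction $-\mathbf e(X_0)$ stays in $\Omega$, because $u$ increases along it. For $r\le r_0$ and $i=1,2$ put
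\begin{gather*}
E_i(X_0,r)=\exc_i\big(u;\Omega\cap\Bl_r(X_0)\big),\\
R_1(X_0,r)=r\sup_{\Omega\cap\Bl_r(X_0)}|z_{X_0}|+r^2,\qquad R_2(X_0,r)=r\exc_1\big(z_{X_0};\Omega\cap\Bl_r(X_0)\big)+r^{2+\alpha_0},
\end{gather*}
where the polynomials depend on $(x,t)$. By \eqref{Du}, $E_1(X_0,r)\le Cr^{1+\alpha_0}$. Fix a universal $\delta$ with $0<2\delta<\min\{\alpha_0,\bar\alpha\}$.

\subsection{The quadratic gain}

\begin{lemma}\label{LQ}
Let $\alpha\in(0,1)$, and suppose that $E_1(X_0,R)\le NR^{1+\alpha}$ for $r\le R\le r_0$. Then, with constants independent of $X_0\in\Gamma'$ and $r$:
\begin{itemize}
\item[(a)] $|p(Y)-p_0|\le C(|Y-X_0|+r)^\alpha$ for $Y\in\Gamma\cap\Q_{3\lambda/4}$;
\item[(b)] $R_1(X_0,r)\le Cr^{1+\theta}$ if $0<\theta\le2\alpha$ and $\theta<1$;
\item[(c)] $R_2(X_0,r)\le Cr^{2+\delta}$ if $\alpha\ge\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $R$ be a large multiple of $|Y-X_0|+r$. We may assume that $R$ is small. Let $L$ be the affine function realizing $E=E_1(X_0,R)$. By \eqref{Du}, $\nabla L$ is close to $p_0$, and $(L-E)^+\le u\le(L+E)^+$ in $\Bl_{cR}(X_0)$. So $u$ is $CR^\alpha$-flat, with slope $|\nabla L|$, in cylinders of size comparable to $R$ around $X_0$ and $Y$. Lemma \ref{LP}, with $2M$ in place of $M$, shows that $p_0$ and $p(Y)$ are both within $CR^\alpha$ of $\nabla L$.

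(b) On $\Gamma$ we have $z_{X_0}=H(p)-H(p_0)-\nabla H(p_0)\cdot(p-p_0)=O(|p-p_0|^2)$. Let $X\in\Omega\cap\Bl_r(X_0)$, and let $\bar X=(\bar x,t)\in\Gamma$ be the point below it. By (a),
\begin{equation}\label{zq}
|z_{X_0}(Y)|\le C(|Y-\bar X|_p+r)^{2\alpha}\qquad\text{for }Y\in\Gamma .
\end{equation}
Apply Lemma \ref{LK} in a cylinder of fixed size at $\bar X$, after rotating $p(\bar X)$ to the vertical. It gives $|z_{X_0}(X)|\le Cr^\theta$.

(c) Since $2\alpha\ge1+2\delta$, Lemma \ref{LK} and \eqref{zq} give a bounded $\mu(\bar X)$ such that
\[
|z_{X_0}(Y)-\mu(\bar X)\,p(\bar X)\cdot(y-\bar x)|\le C(|Y-\bar X|_p+r)^{1+2\delta}
\]
for $Y=(y,s)\in\Omega$ with $s\le t$. The same holds with $X_0$ in place of $\bar X$. Compare the two expansions on a spatial ball of radius comparable to $\sqrt r$, at the earlier of the two times. This gives $|\mu(\bar X)p(\bar X)-\mu(X_0)p_0|\le Cr^\delta$. Taking $Y=X$, we get
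\[
z_{X_0}(X)=\mu(X_0)\,p_0\cdot(x-\bar x)+O(r^{1+\delta}).
\]
Finally $Du(X_0)\cdot(\bar X-X_0)=O(r^{1+\alpha_0})$. So $z_{X_0}(X)$ is within $Cr^{1+\delta}$ of the affine function $\mu(X_0)Du(X_0)\cdot(X-X_0)$.
\end{proof}

\subsection{Comparison with elliptic solutions}

By \eqref{trans} we can fix small constants $\kappa_1\gg\kappa_2\gg\kappa_3>0$ with the following properties. For $X_*\in\Gamma'$ and $r\le r_0$ write
\[
X_*-\kappa_1r\,\mathbf e(X_*)=(y_*,s_*),\qquad B=B_{\kappa_2r}(y_*).
\]
Then $\overline B\times\{s_*\}\subset\Omega\cap\Bl_{r/4}(X_*)$. Moreover, for $X_0\in\Gamma'\cap\Bl_{\kappa_3r}(X_*)$, the line $X_0+\R\,\mathbf e(X_0)$ meets $\{t=s_*\}$ at a point $y(X_0)\in\frac18B$. Let $w_1,w_2$ solve
\begin{equation}\label{wi}
\F(D^2w_1)=0,\quad\F(D^2w_2)=H(p(X_*))\quad\text{in }B,\qquad w_i=u(\cdot,s_*)\ \text{ on }\partial B .
\end{equation}

\begin{lemma}\label{LT}
There are $C_1,C$ such that the following holds for small $\rho$, for $q\le1$ and for $i=1,2$. If
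\[
\exc_i\big(w_i;B_{C_1\rho r}(y(X_0))\big)\le q\exc_i(w_i;B),
\]
then $E_i(X_0,\rho r)\le q\,E_i(X_0,r)+CR_i(X_0,r)$.
\end{lemma}

\begin{proof}
Since $u_t$ is continuous, $u(\cdot,s_*)$ is a viscosity solution of the elliptic equation $\F(D^2u)=u_t(\cdot,s_*)$. By \eqref{Du} and the maximum principle, $|u-w_1|\le Cr^2$ and $|u-w_2|\le Cr^{2+\alpha_0}$ on $B\times\{s_*\}$. In particular $\exc_i(w_i;B)\le E_i(X_0,r)+CR_i$.

Let $\pi$ be the projection onto $\{t=s_*\}$ along $\mathbf e(X_0)$. For $X\in\Omega\cap\Bl_{\rho r}(X_0)$ we have $\pi X\in B_{C_1\rho r}(y(X_0))$, and the segment from $X$ to $\pi X$ lies in $\Omega\cap\Bl_r(X_0)$. In this set, $Du\cdot\mathbf e(X_0)$ is within $R_i/r$ of a polynomial of degree at most $i-1$. Integrating along the segment gives
\[
u(X)=w_i(\pi X)+P(X)+O(R_i),\qquad\deg P\le i .
\]
As $\pi$ is affine, the lemma follows.
\end{proof}

\section{Completion of the proof of Theorem \ref{T1}}

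\emph{Proof of (i).} Suppose that $E_1(X_0,r)\le Cr^{1+\alpha}$ for all $X_0\in\Gamma'$ and $r\le r_0$. This is true for $\alpha=\alpha_0$. Let $\theta\le2\alpha$ and $\theta<\theta'<\alpha_\F$. By the definition of $\alpha_\F$, Lemma \ref{LT} applies with $X_*=X_0$, $i=1$ and $q=\rho^{1+\theta'}$, for a small fixed $\rho$. With Lemma \ref{LQ}(b) we get
\[
E_1(X_0,\rho r)\le\rho^{1+\theta'}E_1(X_0,r)+Cr^{1+\theta}.
\]
Hence $E_1(X_0,r)\le Cr^{1+\theta}$. In finitely many steps we reach any $\theta<\alpha_\F$. By Lemma \ref{LQ}(a), $p\in C^\theta(\Gamma')$. Since $(\nabla'S,S_t)=-(p',H(p))/p_n$, assertion (i) follows.\qed

\medskip
For (ii) and (iii) we use the following criterion.

\begin{lemma}\label{LB}
Let $\eta\in(0,\frac34)$. Suppose that $E_2(X_0,r)\le Cr^{2+\eta}$ for all $r\le r_0$ and all $X_0$ in a relatively open subset of $\Gamma'$. Then $S$ is $C^{2,\eta}$ there. It is smooth there if $\F$ and $\G$ are smooth.
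\end{lemma}

\begin{proof}
Each set $\Omega\cap\Bl_r(X_0)$ contains a ball of radius $cr$. So the best quadratic approximations converge to polynomials $P_{X_0}$ with $|u-P_{X_0}|\le C|X-X_0|^{2+\eta}$ in $\overline\Omega$, and their second derivatives are $C^\eta$ in $X_0$. Thus $\Gamma$ agrees with the smooth graph $\{P_{X_0}=0\}$ up to order $2+\eta$, uniformly in $X_0$. By Campanato's characterization, $S\in C^{2,\eta}$.

Now let $\F$ and $\G$ be smooth, and put $A=D_x^2P_{X_0}$. A parabolic blow-up of $u-p_0\cdot(x-x_0)$ at $X_0$ shows that $\F(A)=H(p_0)$. At a point $X$ at height $d$ above $X_0$, apply Theorem \ref{Sav} in $\Cy_{cd}(X)$ to
\[
u-p_0\cdot(x-x_0)-\tfrac12A(x-x_0)\cdot(x-x_0)-H(p_0)(t-t_0)=O(d^{2+\eta}).
\]
We find that $D^2u$ and $u_t$ are within $Cd^\eta$ of $A$ and $H(p_0)$ in $\Cy_{cd/2}(X)$, with bounded parabolic $C^\eta$ seminorms. Hence $u\in C^{2+\eta,1+\eta/2}$ up to $\Gamma$.

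The hodograph transform $\tilde u$, defined by $\tilde u(x',u(x,t),t)=x_n$, has the same regularity up to $\{x_n=0\}$. It solves a smooth uniformly parabolic equation $\tilde u_t=\widetilde\F(D^2\tilde u,\nabla\tilde u)$, with
\[
\tilde u_t=-\sqrt{1+|\nabla'\tilde u|^2}\;g\Big(\sqrt{1+|\nabla'\tilde u|^2}\big/\partial_n\tilde u\Big)\quad\text{on }\{x_n=0\}.
\]
The right side has positive derivative with respect to $\partial_n\tilde u$. So Theorem \ref{Sch} applies to the difference quotients of $\tilde u$ in $x'$ and, backwards, in $t$. It gives $D_{x',t}\tilde u\in C^{2+\eta,1+\eta/2}$. If all $(x',t)$-derivatives of order at most $j$ lie in this space, then the difference quotients of those of order $j$ solve linear problems of the same type with bounded data. By induction, $S=\tilde u(x',0,t)$ is smooth.
\end{proof}

\emph{Proof of (ii).} By \eqref{E} we have $\alpha_\F=1$. So the proof of (i) and Lemma \ref{LQ}(c) give $R_2\le Cr^{2+\delta}$. By \eqref{E} and \eqref{adj}, Lemma \ref{LT} applies with $i=2$ and $q=\rho^{2+\hat\alpha/2}$, for a small fixed $\rho$. Therefore $E_2(X_0,r)\le Cr^{2+\eta}$ for any $\eta<\min\{\delta,\hat\alpha/2\}$, and Lemma \ref{LB} applies.\qed

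\medskip
\emph{Proof of (iii).} Call $X_0\in\Gamma'$ \emph{regular} if $E_2(X_0,r)=O(r^{2+\eta})$ for some $\eta\in(0,\delta]$.

\emph{Step 1. $\Gamma$ is smooth near a regular point $X_0$.} There is a quadratic $P_0$ with $|u-P_0|\le C|X-X_0|^{2+\eta}$ in $\overline\Omega$. Use Theorem \ref{Sav} for stationary solutions, with $N=|D^2P_0|+2$, and use \eqref{adj}. We can fix a small $\rho$ such that the hypothesis of Lemma \ref{LT} holds with $i=2$ and $q=\rho^{5/2}$ whenever $r^{-2}\|w_2-P\|_{L^\infty(B)}$ is small enough for some quadratic $P$ with $|D^2P|\le N-1$.

Let $r_1$ be small, $r_j=\rho^{j-1}r_1$ and $X\in\Gamma'\cap\Bl_{r_1}(X_0)$. We claim that $E_2(X,r_j)\le r_j^{2+\eta/2}$ for all $j$. This holds for $j=1$. Suppose it holds up to $j$. Then the space-time Hessians of the best approximations at the scales $r_1,\dots,r_j$ are within $Cr_1^{\eta/2}\le1$ of that of $P_0$. Hence $E_1(X,R)\le CR^2$ for $r_j\le R\le r_0$, with $C$ independent of $r_1$, $j$ and $X$. Lemmas \ref{LQ}(c) and \ref{LT} give
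\[
E_2(X,r_{j+1})\le\rho^{5/2}r_j^{2+\eta/2}+Cr_j^{2+\delta}\le r_{j+1}^{2+\eta/2}
\]
if $r_1$ is small. This proves the claim. So the regular set is relatively open, and it is smooth by Lemma \ref{LB}.

\emph{Step 2. Good and bad cubes.} Now let $1/\rho$ be a large integer and $r_j=\rho^j$. A \emph{cube of generation $j$} is a piece of $\Gamma'$ lying over a cube of side $\kappa r_j$ in the $(x',t)$-space. Here $\kappa$ is so small that such a cube $I$ lies in $\Bl_{\kappa_3r_j}(X_I)$, where $X_I$ is its center. Each cube splits into $\rho^{-n}$ children. It suffices to work inside one cube of a generation $j_0$ that is large in terms of $\rho$.

Given $I$, let $B,w_1,w_2$ be as in \eqref{wi}, with $X_*=X_I$ and $r=r_j$. Let $\pi_I$ be the projection onto $\{t=s_*\}$ along $\mathbf e(X_I)$. By \eqref{trans} it is uniformly bi-Lipschitz on $I$. Also $|y(X_0)-\pi_IX_0|\le Cr_j^{1+\alpha_0}\le\rho r_j$ for $X_0\in I$.

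Call a child $J$ of $I$ \emph{good} if $\pi_I(J)$ contains a point where the conclusion of Theorem \ref{W3} holds for both $w_1$ and $w_2$, with $T=\rho^{-1/8}$. Otherwise call it \emph{bad}. The proportion of bad children is at most $C\rho^{\sigma_1/8}\le\rho^{\sigma_1/10}$. If $X_0$ lies in a good child, then Lemma \ref{LT} and the bound $C\rho^{i+7/8}\le\rho^{i+3/4}$ give
\begin{equation}\label{good}
E_i(X_0,r_{j+1})\le\rho^{i+3/4}E_i(X_0,r_j)+CR_i(X_0,r_j),\qquad i=1,2 .
\end{equation}
In any case $E_i(X_0,r_{j+1})\le E_i(X_0,r_j)$.

\emph{Step 3. Counting.} Put $\vartheta=\delta/20$. For each $X_0$ choose a nested sequence of cubes containing it, and let $b_m(X_0)$ be the number of bad ones up to generation $m$. Suppose that $b_m(X_0)\le\vartheta m$ for all large $m$. Compared with \eqref{good}, each bad step loses a factor of at most $\rho^{-3}$. So for $\theta<\frac34$,
\[
R_i(X_0,r)=O(r^{i+\theta})\quad\Longrightarrow\quad E_i(X_0,r)=O(r^{i+\theta-3\vartheta}).
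\]
By Lemma \ref{LQ}(b), an exponent $\alpha\ge\alpha_0$ in $E_1=O(r^{1+\alpha})$ can therefore be replaced by $\min\{2\alpha,\frac7{10}\}-3\vartheta$. After finitely many steps $\alpha\ge\frac23$. Lemma \ref{LQ}(c) then gives $E_2=O(r^{2+\delta-3\vartheta})$, so $X_0$ is regular.

For small $\rho$, the number of cubes of generation $m$ with $b_m>\vartheta m$ is at most
\[
2^m\rho^{-nm}\rho^{\sigma_1\vartheta m/10}\le r_m^{-(n-\sigma_0)},\qquad\sigma_0=\sigma_1\vartheta/20 .
\]
A point that is not regular lies in such a cube for infinitely many $m$. Hence these points form a set of Hausdorff dimension at most $n-\sigma_0$.\qed

\section{Proof of Theorem \ref{T2}}

It suffices to treat $n=6$, since one can add dummy variables and their Laplacian. We look for a travelling wave $u=U(y,z)^+$, where $y=x'\in\R^5$ and $z=x_6+t$. Write $r=|y|$.

\subsection{The singular elliptic solution}

The Cartan cubic
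\[
P=y_1^3+\tfrac32y_1(y_3^2+y_4^2-2y_5^2-2y_2^2)+\tfrac{3\sqrt3}2(y_2y_3^2-y_2y_4^2+2y_3y_4y_5)
\]
satisfies $\Delta P=0$ and $|\nabla P|^2=9r^4$. Hence $|P|\le r^3$ and $\sum P_{ij}^2=126r^2$. Let $\mu=2-\beta$ and $w=r^{-\mu}P$. Then $w$ is homogeneous of degree $1+\beta$, and $|\nabla w|\ge(1+\beta)r^\beta$.

By \cite[Theorem 1.1]{NV}, $w$ solves a uniformly elliptic equation $\F_0(D^2w)=0$ in the unit ball. By homogeneity, for all $y,y'\ne0$,
\begin{equation}\label{hyp}
\lambda_{\max}(A)\ge c|A|,\quad\lambda_{\min}(A)\le-c|A|,\qquad\text{where }A=D^2w(y')-D^2w(y).
\end{equation}
This is all we use from \cite{NV}.

\begin{lemma}\label{LW}
The map $D^2w$ is a nowhere vanishing injective immersion of $\R^5\setminus\{0\}$. Moreover, if $|\nabla\Theta|\le r^{\beta-2}$ in a punctured ball centered at $0$, then there
\begin{equation}\label{lip}
|\Theta(y')-\Theta(y)|\le C|D^2w(y')-D^2w(y)| .
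\end{equation}
\end{lemma}

\begin{proof}
We have
\[
r^\mu D^2w=D^2P-\mu r^{-2}(y\otimes\nabla P+\nabla P\otimes y+PI)+\mu(\mu+2)r^{-4}P\,y\otimes y .
\]
Define $T_k=\sum_{ij}P_{ijk}w_{ij}$, which is a linear function of $D^2w$. With $a=126-36\mu$ and $b=2\mu(\mu+2)$, the identities for $P$ give
\[
T=r^{-\mu}\big(ay+br^{-4}P\nabla P\big),\qquad\Delta w=\mu(\mu-9)r^{-\mu-2}P .
\]
So $|T|^2=a^2r^{2-2\mu}+\mathrm{const}\cdot(\Delta w)^2$. It follows that $D^2w\ne0$, and that $r$ and $P$ are smooth functions of $D^2w$.

Suppose that $|y|=|\xi|=1$ and $\partial_\xi D^2w(y)=0$. Then $\xi\cdot y=\xi\cdot\nabla P=0$. Put $q=P_{\xi\xi}(y)$. From $\xi\cdot\partial_\xi T=0$ we get $a+bPq=0$. Also $0=y\cdot\nabla w_{\xi\xi}=(\beta-1)(q-\mu P)$. Thus $a+b\mu P^2=0$, which is absurd. So $D^2w$ is an immersion.

Suppose next that $D^2w(y)=D^2w(y')$ with $y\ne y'$. We may assume $|y|=|y'|=1$ and $P(y)=P(y')=:P$. Put $\sigma=y\cdot y'$, $d=y-y'$ and $q=(\nabla P(y)-\nabla P(y'))\cdot d/|d|^2$. Pair $T(y)-T(y')$ with $d$, and pair $D^2w(y)-D^2w(y')$ with $y\otimes y-y'\otimes y'$. After division by $|d|^2=2(1-\sigma)$ we get
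\begin{equation}\label{alg}
a+bPq=0,\qquad2q(1-\mu\sigma)+\mu P\big[(\mu+2)(1+\sigma)-6\big]=0 .
\end{equation}
Since $q|d|^2=\nabla P(d)\cdot(y+y')$, we have $|q|\le6$. So $a\le6b$, which forces $\mu>\frac32$. Furthermore,
\[
2(1-\sigma)\frac ab=-Pq|d|^2=P\big(\nabla P(y)\cdot y'+\nabla P(y')\cdot y\big)-6P^2\le6|P|-6P^2\le\frac32 .
\]
As $a/b\ge\frac{54}{16}$, this gives $\sigma\ge\frac79$. Hence $\mu\sigma>1$ and $(\mu+2)(1+\sigma)>6$. Since $Pq<0$, the second expression in \eqref{alg} multiplied by $P$ is positive. This contradiction proves injectivity.

Let $r=|y|\le|y'|$. Homogeneity and compactness now give
\[
|D^2w(y')-D^2w(y)|\ge c\,r^{\beta-1}\min\{1,|y-y'|/r\}.
\]
To obtain \eqref{lip}, integrate $\nabla\Theta$ from $y$ along the sphere of radius $r$, and then radially to $y'$.
\end{proof}

\subsection{The travelling wave}

The function $z+w(y)$ misses the Stefan condition by $|\nabla w|^2$. We correct its $z$-derivative by a function of $(\nabla w,z)$ that is convex in the first variable and concave in the second.

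Let $s=(q^2+z^2)^{1/2}$ and
\[
\psi=(1-2\beta)zs^{2\beta-1}-\eta_1z^2s^{2\beta-2},\qquad\phi(q,z)=(q^2+\eta_3^2z^2)^\beta+\eta_2\psi .
\]
The second $z$-derivative of the first term of $\psi$ is $-(1-2\beta)^2zs^{2\beta-3}\big(3+(2\beta-3)z^2/s^2\big)$. It is negative for $z>0$, because $\beta\ne\frac12$. So for small $\eta_1>0$ we have $\psi_{zz}\le-cs^{2\beta-2}$ in a cone $z\ge-c|q|$.

For the first term of $\phi$, and any $\eta_3\in(0,1]$, the expressions $\phi_q/q$ and $\phi_{qq}+(1-\beta)\phi_q/q$ are at least $2\beta^2s^{2\beta-2}$. Its second $z$-derivative is at most $2\eta_3^{2\beta}s^{2\beta-2}$. Choosing $\eta_2$ small and then $\eta_3$ small, we obtain in the cone
\begin{equation}\label{phi}
\min\Big\{\frac{\phi_q}q,\ \phi_{qq}+(1-\beta)\frac{\phi_q}q,\ -\phi_{zz}\Big\}\ge cs^{2\beta-2}.
\end{equation}

Put $\Phi(p,z)=\phi(|p|^{1/\beta},z)$ and $k(y,z)=\Phi(\nabla w(y),z)$. Then $k$ is homogeneous of degree $2\beta$, and $k(y,0)=|\nabla w|^2$. Let $\varrho=(r^2+z^2)^{1/2}$. Note that $q=|\nabla w|^{1/\beta}$ is comparable to $r$, and that $\phi$ is a smooth function of $(q^2,z)$ away from the origin. Therefore
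\begin{equation}\label{kb}
|\nabla_yk|\le Cr\varrho^{2\beta-2},\qquad|k_z|\le C\varrho^{2\beta-1},\qquad|D^2k|+r|D_y^3k|\le C\varrho^{2\beta-2}.
\end{equation}
The eigenvalues of $D_p^2\Phi$ are $\beta^{-1}q^{1-2\beta}\phi_q$ and $\beta^{-2}q^{2-2\beta}(\phi_{qq}+(1-\beta)\phi_q/q)$. So by \eqref{phi} there is $c_2>0$ such that, for $z\ge-c_2r$ and $p=\nabla w(y)$,
\begin{equation}\label{Phi}
k_{zz}\le-c\varrho^{2\beta-2},\qquad D_p^2\Phi\ge cr^{2-2\beta}\varrho^{2\beta-2}I,\qquad|\nabla_p\Phi|\le Cr^{2-\beta}\varrho^{2\beta-2}.
\end{equation}

Let $K=\int_0^zk(y,\zeta)\,d\zeta$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and define
\begin{gather*}
U=z+w-K+E,\qquad E=\chi(z/r)\big[K(y,-w)+(z+w)E_*(y)\big],\\
E_*=k(y,-w)-1+(1+|\nabla w|^2)^{-1}.
\end{gather*}
Near the origin, on $\{z=-w(y)\}$ we have $U=0$ and $U_z=(1+|\nabla w|^2)^{-1}$. Hence
\begin{equation}\label{fb}
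U_z=|\nabla U|^2\quad\text{on }\{z=-w(y)\}.
\end{equation}
The functions $r^{-1-3\beta}K(y,-w)$ and $r^{-3\beta}E_*$ are smooth in $(r^\beta,y/r)$. So $|D^jE|\le Cr^{1+3\beta-j}$, and $E$ is supported in $\{|z|\le r\}$.

We work in $\{r,|z|<\varrho_0\}$, where $\varepsilon=\varrho_0^\beta$ is small. There
\begin{equation}\label{I}
\int_{-\varrho_0}^{\varrho_0}\varrho^{2\beta-2}\,dz\le C\varepsilon\int_\R\varrho^{\beta-2}\,dz\le C\varepsilon r^{\beta-1}.
\end{equation}
With \eqref{kb}, this shows that $R=E-K$ satisfies
\begin{equation}\label{Rb}
|\nabla_yR|+r|D^2R|+r^2|\nabla_yD^2R|\le C\varepsilon r^\beta .
\end{equation}
In particular $U$ is $C^1$, also across $\{y=0\}$. Moreover $U_z$ is close to $1$, $\{U>0\}=\{z>-w\}$, and $|U-z|\le C\varrho^{1+\beta}$.

\begin{lemma}\label{LU}
Let $(y,z)$ and $(y',z')$ lie in $D=\{0<r<\varrho_0,\ -c_2r<z<\varrho_0\}$, with $z\le z'$. Put
\[
N=D^2U(y',z')-D^2U(y,z),\quad A=D^2w(y')-D^2w(y),\quad m=\int_z^{z'}\varrho(y,\zeta)^{2\beta-2}d\zeta .
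\]
If $\varrho_0$ is small, then
\begin{gather*}
\min\{\lambda_{\max}(N),-\lambda_{\min}(N)\}\ge c(|A|+m),\\
|N|+|U_z(y',z')-U_z(y,z)|\le C(|A|+m).
\end{gather*}
\end{lemma}

\begin{proof}
Go from $(y,z)$ to $(y,z')$, and then to $(y',z')$. On the first segment $|D^3E|\le C\varepsilon\varrho^{2\beta-2}$. For the second part use \eqref{Rb} and \eqref{lip}. We get
\[
N=\begin{pmatrix}A&0\\0&0\end{pmatrix}-\int_z^{z'}D^2k(y,\zeta)\,d\zeta+O\big(\varepsilon(|A|+m)\big).
\]
This bounds $|N|$. The same path bounds the increment of $U_z$, because $|U_{zz}|\le C\varrho^{2\beta-2}$ and $|\nabla_yU_z|\le Cr^{\beta-2}$.

By the chain rule, $\int D_y^2k\,d\zeta=\Pi+\partial_\xi D^2w(y)$, where
\[
\Pi=D^2w(y)\Big(\int D_p^2\Phi\,d\zeta\Big)D^2w(y),\qquad\xi=\int\nabla_p\Phi\,d\zeta .
\]
By \eqref{Phi} and \eqref{I} we have $\Pi\ge0$, $cm\le|\Pi|\le Cm$ and $|\xi|\le Cr^{2-\beta}m\le C\varepsilon r$. Hence
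\[
D^2w(y)+\partial_\xi D^2w(y)=D^2w(y+\xi)+O(\varepsilon m).
\]
The matrix $A'=D^2w(y')-D^2w(y+\xi)$ satisfies \eqref{hyp}. Also $|A-A'|\le Cm$, so $|A'|+m$ is comparable to $|A|+m$.

Up to errors $O(\varepsilon(|A|+m))$, the $yy$ block of $N$ is $A'-\Pi$, and $N_{zz}\ge cm$ by \eqref{Phi}. Up to the same errors, therefore,
\[
\lambda_{\max}(N)\ge\max\{cm,\ c|A'|-Cm\},\qquad-\lambda_{\min}(N)\ge\max\{c|A'|,\ cm-|A'|\}.
\]
Both maxima are at least $c'(|A'|+m)$, which absorbs the errors for small $\varepsilon$.
\end{proof}

\subsection{The operator}

Consider the pairs $(A,h)=(D^2U,U_z)$ at the points of $D$, together with the pair $(0,0)$. For large $\Lambda$, any two of them satisfy
\begin{equation}\label{cone}
\Pu^-(A-A')\le h-h'\le\Pu^+(A-A').
\end{equation}
For two points of $D$ this follows from Lemma \ref{LU}. For the pair $(0,0)$, let $y'\to\infty$ in \eqref{hyp} and use \eqref{Rb}. This shows that $D^2U$ has eigenvalues of both signs comparable to $|D^2U|\ge1$, while $|U_z|\le2$. By \eqref{cone},
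\[
\F_1(B)=\inf_{(A,h)}\big\{h+\Pu^+(B-A)\big\}
\]
is finite and uniformly elliptic. It satisfies $\F_1(0)=0$, and $\F_1(D^2U)=U_z$ in $D$.

We now smooth $\F_1$ without changing it on
\[
\Sigma=\{0\}\cup D^2U\big(\{0<r\le\varrho_0/2,\ -w\le z\le\varrho_0/2\}\big).
\]
This set is closed, since $|D^2U|\to\infty$ as $r\to0$. We claim that, near each matrix, $\F_1$ is a uniform limit of smooth functions that agree with it on $\Sigma$ and whose differentials lie between $(2\Lambda)^{-1}I$ and $2\Lambda I$. Away from $\Sigma$ we simply mollify. At the isolated point $0$ we mollify and add a constant.

By Lemmas \ref{LW} and \ref{LU}, $D^2U$ embeds $D$ as a smooth submanifold, and the restriction of $\F_1$ to it is smooth. Near a point of $\Sigma\setminus\{0\}$ choose smooth coordinates $(\xi,\zeta)$ in which this submanifold is $\{\zeta=0\}$. Let $\F^\tau$ be the mollification of $\F_1$ with radius $\tau$ in $\xi$ and $\tau^2$ in $\zeta$. Its differential is within $o(1)$ of the convex set $\{\Lambda^{-1}I\le a\le\Lambda I\}$. Since $\F_1$ is Lipschitz, $\F^\tau(\cdot,0)\to\F_1(\cdot,0)$ in $C^1$. So the functions $\F^\tau(\xi,\zeta)-\F^\tau(\xi,0)+\F_1(\xi,0)$ prove the claim.

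Take a locally finite partition of unity $\chi_j$, and local approximations $\F^{(j)}$ so close to $\F_1$ that $\sum|D\chi_j||\F^{(j)}-\F_1|\le(4\Lambda)^{-1}$. Then $\F=\sum\chi_j\F^{(j)}$ is smooth and uniformly elliptic, and it equals $\F_1$ on $\Sigma$.

Finally, let $u=U(x',x_6+t)^+$ near the origin. Where $u>0$ and $y\ne0$, it solves $u_t=\F(D^2u)$ classically. On $\{y=0\}$ we have $\nabla_yU=0$, and by \eqref{Rb}
\[
U(\pm re_1,z)-U(0,z)=\pm r^{1+\beta}\big(1+O(\varepsilon)\big).
\]
So no $C^2$ function touches $U$ there from either side, and the equation holds in the viscosity sense. The free boundary condition follows from \eqref{fb}, and the flatness from $|U-z|\le C\varrho^{1+\beta}$. The free boundary is
\[
x_6=-t-w(x'),
\]
which is $C^{1,\beta}$ and no better at $x'=0$. This proves Theorem \ref{T2}.\qed

\end{document}
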